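\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\clB}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{A Short Proof of the Hausdorff Content Bound for Limsup Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 28A75, 30L99}

\begin{document}

\begin{abstract}
Eriksson-Bique proved that, in a complete metric space, a scale-invariant lower bound for the Hausdorff content of unions of balls is inherited by the limsup set of the slightly inflated balls. We prove this in about a page, using one Vitali selection and one nested sequence of balls. The multi-level construction in the original proof is not needed, because the case that it handles never occurs.

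The shorter argument also gives a stronger statement. The balls need not be inflated, and the constant depends only on the doubling constant of the gauge. For continuous doubling dimension functions, no constant is lost at all.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cB$ be a collection of closed balls in a complete metric space $X$. Its \emph{limsup set} is
\[
\limsup \cB := \{x\in X : x \text{ belongs to balls of } \cB \text{ with arbitrarily small radii}\}.
\]
This is a decreasing intersection of unions of balls. The Hausdorff content of a union can often be estimated directly, but such estimates do not in general survive a decreasing intersection. The main theorem of Eriksson-Bique \cite[Theorem 1.2]{EB} says that they do survive if they hold, at all small scales, inside every ball of $\cB$. He used it to prove a general form of the Mass Transference Principle of Beresnevich and Velani \cite{BV} and to reprove Federer's characterization of sets of finite perimeter. We give a new proof of his theorem, with three gains.

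\begin{enumerate}
\item \textbf{A shorter argument.} The whole proof consists of two doubling inequalities, Lemma \ref{lem:heavy}, and the two steps at the start of Section \ref{sec:proofs}. It uses no result from \cite{EB} and builds no Cantor set, measure, or sequence of finite unions of balls.
\item \textbf{No inflation.} The bound holds for the limsup set of the given balls, whereas in \cite{EB} they are enlarged by a factor $1+\delta$.
\item \textbf{Better constants.} The constant $\beta(\delta,D)$ of \cite{EB} becomes $D^{-6}$. For gauges such as $\rad(B)^t$ it becomes $1$.
\end{enumerate}

We keep the conventions of \cite{EB}, and cite its statements by their numbers in the arXiv version. Open and closed balls are written $B(x,r)$ and $\clB(x,r)$. Each ball carries a specified center and a radius $\rad(B)>0$, and $tB$ is the concentric ball of the same type with radius $t\rad(B)$. For a collection $\cB$ of balls, a set $E$ and $s>0$, put
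\[
\cB|_s:=\{B\in\cB:\rad(B)\le s\},\qquad \cB|^E:=\{B\in\cB:B\subset E\},\qquad \cB|_s^E:=\cB|_s\cap\cB|^E .
\]

A \emph{gauge function} $\xi$ gives each ball a value in $(0,\infty)$, the same for $B(x,r)$ as for $\clB(x,r)$. It is \emph{$D$-doubling} if
\[
D^{-1}\xi(B)\le \xi(B')\le D\xi(B)
\]
for all open balls $B\subset B'$ with $\rad(B)\le\rad(B')\le 2\rad(B)$. In particular $D\ge 1$. No monotonicity is assumed. We write $\xi(\cC):=\sum_{c\in\cC}\xi(c)$ for a collection $\cC$ of balls. For $R\in(0,\infty]$, the \emph{Hausdorff content} of $E\subset X$ is
\[
\cH^\xi_R(E):=\inf\{\xi(\cC): \cC \text{ is a cover of } E \text{ by open balls of radius at most } R\}.
\]

\begin{theorem}\label{thm:main}
Let $X$ be a complete metric space, $\xi$ a $D$-doubling gauge function and $\Delta\in(0,1]$. Let $\cB$ be a collection of closed balls such that
\begin{equation}\label{eq:hyp}
\cH^\xi_{\rad(B)}\Big(\bigcup\cB|_s^{B}\Big)\ge\Delta\,\xi(B)\qquad\text{for all } B\in\cB \text{ and } 0<s\le\rad(B).
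\end{equation}
Then every $B_0\in\cB$ satisfies
\[
\cH^\xi_{\rad(B_0)}\big(\limsup\cB|^{B_0}\big)\ge D^{-6}\Delta\,\xi(B_0).
\]
\end{theorem}

\begin{remark}
Inflating the balls of $\cB|^{B_0}$ by $1+\delta$ can only enlarge their limsup set. So Theorem \ref{thm:main} contains \cite[Theorem 1.2]{EB}, with $\beta=D^{-6}$ for every $\delta$. It also contains \cite[Theorem 1.4]{EB}, which avoids the inflation by assuming \eqref{eq:hyp} with $\cB|_s^{\frac12B}$ in place of $\cB|_s^B$. The variant for sequences of collections, \cite[Theorem 4.1]{EB}, is recovered in Section \ref{subsec:refined}.
\end{remark}

We start in the same way as \cite{EB}. Given a collection $\cC$ with $\xi(\cC)$ small, we look for a point of the limsup set which $\cC$ misses. Such a point is supplied by a shrinking nested sequence of balls of $\cB$, each of which is poorly covered by $\cC$. We call these balls \emph{light}; they are a variant of the ``bad balls'' of \cite{EB}. The original proof allows for the possibility that the sequence cannot be continued. In that event, the ``nested sets case'', it constructs finite unions of balls on infinitely many levels, controls the content lost between the levels, and extracts a limit point. That case takes up most of the proof, and it is the source of the inflation.

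Our observation is that \emph{the sequence can always be continued}. A ball of radius at most $s$ can fail to be light in two ways. It may meet a larger ball of $\cC$, and such balls are covered by tripling the balls of $\cC$. Or it may meet too many smaller balls of $\cC$. Balls of this second kind are paid for by $\xi(\cC|_s)$, which is the tail of a convergent series. The large constant in their Vitali estimate therefore disappears as $s\to0$, and the two kinds together are too few to account for \eqref{eq:hyp}.

The ingredients are not new. The Vitali selection is standard \cite[Section 3.3]{HKST}, and Lemma \ref{lem:heavy} is a discrete relative of the classical zero-density theorems for Hausdorff measures \cite[Sections 2.3 and 2.4.3]{EG}. Tails of convergent series are used to absorb covering constants in \cite[Section 1.2]{HS} and in \cite[Lemma 3.3 and Corollary 3.12]{EB}. The disjointness computation in Lemma \ref{lem:heavy} also occurs in the nested sets case of \cite{EB}, where it serves to show that a sum is finite. Nested balls in which a given set stays small appear in Lahti's proof of Federer's characterization \cite[Section 4]{L}. Our contribution is to see that this sum tends to zero with the scale, so that nested balls alone prove the theorem.

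\section{Applications of the Theorem}

Theorems \ref{thm:main} and \ref{thm:sequence} can be used wherever \cite{EB} appeals to its content theorems, and we do not repeat those applications. We record two further consequences of the proof. Neither is needed for Theorem \ref{thm:main}.

\subsection{Sets of large intersection}
Falconer \cite{F} introduced classes of $G_\delta$ sets which have large content in every cube and are closed under countable intersections. For metric spaces with a doubling measure, see \cite{NS}. He \cite[Theorem 2.4]{He} proved an intersection theorem with no loss in the dimension function, for compact spaces carrying an Ahlfors regular measure. Unlike Theorem \ref{thm:main}, these results place a hypothesis on all balls or cubes. Our argument gives a statement of this type in every complete space.

\begin{corollary}\label{cor:intersection}
Let $X$ be a complete metric space and $\xi$ a $D$-doubling gauge function. Let $G_1,G_2,\dots$ be open sets and $\Delta_1,\Delta_2,\ldots\in(0,1]$. Suppose that $\cH^\xi_{\rad(B)}(G_k\cap B)\ge\Delta_k\xi(B)$ for all $k$ and all open balls $B$. Then every closed ball $B_0$ satisfies
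\[
\cH^\xi_{\rad(B_0)}\Big(B_0\cap\bigcap_{k\ge1}G_k\Big)\ge D^{-6}\Delta_1\xi(B_0).
\]
\end{corollary}

The constants $\Delta_k$ may tend to zero. The corollary extends to $G_\delta$ sets, by writing each of them as a countable intersection of open sets.

\subsection{Continuity of content}
For the usual gauges, passing to the limsup set costs nothing.

\begin{corollary}\label{cor:sharp}
In Theorem \ref{thm:main}, suppose also that $\xi(B)=f(\rad(B))$, where $f$ is continuous and non-decreasing. Then every $B_0\in\cB$ satisfies
\[
\cH^\xi_\infty\big(\limsup\cB|^{B_0}\big)=\lim_{s\to0}\cH^\xi_\infty\Big(\bigcup\cB|_s^{B_0}\Big)\ge\Delta\,\xi(B_0).
\]
\end{corollary}

Since $\cH^\xi_{\rad(B_0)}\ge\cH^\xi_\infty$, the factor $D^{-6}$ can be dropped from Theorem \ref{thm:main} for these gauges.

\section{Preliminaries}

Let $\xi$ be a $D$-doubling gauge function. Iterating the doubling condition gives
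\begin{equation}\label{eq:dilate}
\xi(tB)\le D^k\xi(B)\qquad\text{for } 1\le t\le 2^k,\quad k=1,2,\dots.
\end{equation}
Next, if an open ball $c=B(y,t)$ meets $B=\clB(x,r)$ and $r/3\le t\le r$, then
\begin{equation}\label{eq:compare}
\xi(B)\le D\,\xi(B(x,2r))\le D^2\xi(B(y,4r))\le D^6\xi(c).
\end{equation}
Here we used $B(x,2r)\subset B(y,4r)$, and then \eqref{eq:dilate} with $4r\le 2^4t$.

\subsection{A Covering Lemma}
Fix $\eps>0$ and a collection $\cC$ of open balls with $\xi(\cC)<\infty$. Write $\cC_A:=\{c\in\cC:c\cap A\ne\emptyset\}$. We sort the closed balls $A$ of $X$ into three classes.
\begin{itemize}
\item $A$ is \textbf{swallowed} if some $c\in\cC_A$ has $\rad(c)>\rad(A)$. In this case $A\subset 3c$.
\item $A$ is \textbf{heavy} if it is not swallowed and $\xi(\cC_A)\ge\eps\xi(A)$.
\item $A$ is \textbf{light} if it is not swallowed and $\xi(\cC_A)<\eps\xi(A)$.
\end{itemize}

\begin{lemma}\label{lem:heavy}
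Let $H_s$ be the union of all heavy balls of radius at most $s$. Then $\lim_{s\to0}\cH^\xi_R(H_s)=0$ for every $R\in(0,\infty]$.
\end{lemma}

\begin{proof}
Call two heavy balls \emph{linked} if some $c\in\cC$ meets both. Every heavy ball is linked to itself. For $k=0,1,2,\dots$ in turn, choose a maximal family of heavy balls with radii in $(2^{-k-1}s,2^{-k}s]$ which are linked neither to one another nor to a ball chosen earlier. Let $\cA$ consist of all the chosen balls.

By maximality, each heavy ball $A'$ of radius at most $s$ is linked to some $A=\clB(x,\rho)\in\cA$ with $\rad(A')<2\rho$. The linking ball $c$ has radius at most $\rho$, as $A$ is not swallowed. So every point of $A'$ lies within distance $2\rad(A')+2\rad(c)+\rho<7\rho$ of $x$. Hence the open balls $B(x,7\rho)$, for $\clB(x,\rho)\in\cA$, cover $H_s$.

The collections $\cC_A$, $A\in\cA$, are pairwise disjoint, and they are contained in $\cC|_s$ because no $A$ is swallowed. For $7s\le R$, we get from \eqref{eq:dilate} and heaviness that
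\[
\cH^\xi_R(H_s)\le D^3\sum_{A\in\cA}\xi(A)\le \frac{D^3}{\eps}\sum_{A\in\cA}\xi(\cC_A)\le\frac{D^3}{\eps}\,\xi(\cC|_s).
\]
The series $\xi(\cC)$ converges, and each ball of $\cC$ drops out of $\cC|_s$ once $s$ is small enough. Thus $\xi(\cC|_s)\to0$ as $s\to0$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eps=D^{-6}\Delta$. Let $\cC$ be a collection of open balls of radius at most $\rad(B_0)$ with $\xi(\cC)<\eps\xi(B_0)$. Then $B_0$ is light. We must find a point of $\limsup\cB|^{B_0}$ outside $\bigcup\cC$.

\medskip
\noindent\textbf{Step 1: Every light ball $B\in\cB$ contains a light ball of $\cB$ with at most half its radius.}
Suppose not, and let $r=\rad(B)$. Each $c\in\cC_B$ has radius at most $r$ and satisfies $\xi(c)<\eps\xi(B)\le D^{-6}\xi(B)$. By \eqref{eq:compare}, this forces $\rad(3c)<r$.

Let $s\le r/2$. Each ball of $\cB|_s^B$ is swallowed or heavy, so
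\[
\bigcup\cB|_s^B\subset\bigcup_{c\in\cC_B}3c\ \cup\ H_s .
\]
By \eqref{eq:hyp}, subadditivity of content and \eqref{eq:dilate},
\[
\Delta\xi(B)\le D^2\xi(\cC_B)+\cH^\xi_r(H_s).
\]
Letting $s\to0$ and using Lemma \ref{lem:heavy}, we reach the contradiction
\[
\Delta\xi(B)\le D^2\xi(\cC_B)<D^2\eps\,\xi(B)\le\Delta\xi(B).
\]

\medskip
\noindent\textbf{Step 2: An uncovered point.}
Step 1 yields light balls $B_0\supset B_1\supset B_2\supset\cdots$ in $\cB$ with $\rad(B_k)\to0$. They are closed and $X$ is complete, so they have a common point $p$, and $p\in\limsup\cB|^{B_0}$. No $B_k$ is swallowed, so a ball $c\in\cC$ containing $p$ would satisfy $\rad(c)\le\rad(B_k)$ for all $k$. This is impossible, and therefore $p\notin\bigcup\cC$.
\end{proof}

\subsection{A refined version}\label{subsec:refined}
Lemma \ref{lem:heavy} holds for every $\eps>0$. Hence both the collection and the constant may change from one ball of the nested sequence to the next.

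\begin{theorem}\label{thm:sequence}
Let $X$ be a complete metric space and $\xi$ a $D$-doubling gauge function. For $k\ge0$, let $\cB_k$ be a collection of closed balls and let $\Delta_{k+1}\in(0,1]$. Suppose that
\[
\cH^\xi_{\rad(B)}\Big(\bigcup\cB_{k+1}|_s^B\Big)\ge\Delta_{k+1}\xi(B)\qquad\text{for all } k\ge0,\ B\in\cB_k \text{ and } 0<s\le\rad(B).
\]
Then every $B_0\in\cB_0$ satisfies
\[
\cH^\xi_{\rad(B_0)}\Big(\bigcap_{k\ge1}\bigcup\cB_k|^{B_0}\Big)\ge D^{-6}\Delta_1\xi(B_0).
\]
\end{theorem}

\begin{proof}
Put $\eps_k=D^{-6}\Delta_{k+1}$, and let $\cC$ be a collection of open balls of radius at most $\rad(B_0)$ with $\xi(\cC)<\eps_0\xi(B_0)$. Suppose that $B_k\in\cB_k$ is light with parameter $\eps_k$, as holds for $k=0$. Run Step 1 with $B=B_k$, with $\eps_k$ and $\Delta_{k+1}$ in place of $\eps$ and $\Delta$, and with $\cB_{k+1}|_s^B$ in place of $\cB|_s^B$. Classify the balls of this last collection, and form $H_s$, using the parameter $\eps_{k+1}$. The same inequalities give a ball $B_{k+1}\in\cB_{k+1}$ inside $B_k$, with at most half its radius, which is light with parameter $\eps_{k+1}$. As in Step 2, the common point of the balls $B_k$ lies outside $\bigcup\cC$. It belongs to $\bigcup\cB_k|^{B_0}$ for every $k$.
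\end{proof}

In \cite[Theorem 4.1]{EB}, the collections $\cB_i$ decrease, their radii tend uniformly to zero, and $\cH^\xi_{\rad(B)}(\bigcup\cB_j|^B)\ge\Delta\xi(B)$ whenever $B\in\cB_i$ and $j\ge i$. Then $\cB_j|^B\subset\cB_{i+1}|_s^B$ for large $j$. So Theorem \ref{thm:sequence} applies to every tail of the sequence, and gives that result without inflation.

\section{Applications: Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:intersection}]
Let $\cB_0$ consist of all closed balls, and for $k\ge1$ let $\cB_k$ consist of the closed balls contained in $G_k$. If $B=\clB(x,r)$ and $s>0$, then $\bigcup\cB_{k+1}|_s^B$ contains the open set $G_{k+1}\cap B(x,r)$. Now apply Theorem \ref{thm:sequence}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Write $L=\limsup\cB|^{B_0}$, $U_s=\bigcup\cB|_s^{B_0}$ and $r_0=\rad(B_0)$. A cover of $U_s$, for $s\le r_0$, either contains a ball of radius greater than $r_0$, which has gauge at least $f(r_0)$, or is subject to \eqref{eq:hyp}. Hence $\cH^\xi_\infty(U_s)\ge\Delta\xi(B_0)$. Since $L\subset U_s$, it remains to show that $\lim_{s\to0}\cH^\xi_\infty(U_s)\le\xi(\cC)$ for every cover $\cC$ of $L$ by open balls with $\xi(\cC)<\infty$.

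Take $\eps=D^{-6}\Delta$. Steps 1 and 2 use only that $\xi(\cC)<\infty$ and that the starting ball is light. Started at a light ball of $\cB|^{B_0}$, they would produce a point of $L\setminus\bigcup\cC$. So every ball of $\cB|_s^{B_0}$ is heavy or swallowed. If such a ball is swallowed by $c=B(y,t)$, then it lies in $B(y,t+2\min(s,t))$. Therefore
\[
\cH^\xi_\infty(U_s)\le\sum_{c\in\cC}f\big(\rad(c)+2\min(s,\rad(c))\big)+\cH^\xi_\infty(H_s).
\]
The terms of the sum are at most $D^2\xi(c)$ and tend to $\xi(c)$ as $s\to0$. Dominated convergence and Lemma \ref{lem:heavy} show that the right side tends to $\xi(\cC)$.
\end{proof}

\end{document}
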